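\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\leader}{\mathsf{leader}}

\title{The Parametric Arborescence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimum-weight arborescence (directed minimum spanning tree) of an $n$-vertex graph with linearly varying weights changes $n^{\Theta(\log n)}$ times in the worst case. With $p$ parameters there are $n^{O(p\log n)}$ regions of optimality, which is also tight. Both upper bounds extend to minimum-weight covers of arbitrary intersecting families. They follow from a polynomial-size circuit of $\min$, $\max$, $+$ and $-$ gates that computes the optimal weight in depth $O(\log^2 n)$, the least possible. As a consequence, minimum-weight arborescences can be found in $\mathsf{NC}^2$, saving a logarithmic factor in depth over the algorithm of Lov\'asz.
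\end{abstract}

\section{Introduction}

When the weights in a combinatorial minimization problem are affine functions of a parameter $\lambda$, the optimal value is a concave piecewise linear function of $\lambda$. The number of its pieces is the \emph{parametric complexity} of the problem. It is the length of the shortest list of solutions that contains an optimum for every $\lambda$. For spanning trees of undirected graphs this number is polynomial, because the optimal tree can change only when two edge weights cross. For shortest paths, where sums of many weights are compared, it can be superpolynomial.

Parametric complexity also matters for problems without a parameter. Suppose that each element has two costs, and that we wish to minimize a quasiconcave function of the two total costs, such as the product of two nonnegative totals. Some optimal solution is then a vertex of the convex hull of the achievable pairs of totals, and listing these vertices is a parametric problem. In another direction, a shallow computation can produce only a few linear pieces, so high parametric complexity limits how well a problem can be parallelized~\cite{Mul,MulSha}.

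In this paper we determine the parametric complexity of the minimum arborescence problem, up to the constant in the exponent, and the circuit depth needed to solve it, up to a constant factor.

\subsection{Arborescences and covers}

Let $V$ be a set of $n\ge 2$ vertices, one of which is the \emph{root} $r$. An \emph{arborescence} consists of one outgoing arc from each vertex other than $r$, chosen so that every vertex can reach $r$. One of minimum weight can be found in polynomial time~\cite{ChuLiu,Edm}. Weights that depend on parameters arise in several of its applications. Dependency parsers select an optimal arborescence under weights that are linear in the parameters of a model~\cite{McD}. In a Markov chain with rare transitions, the states that retain positive stationary probability in the limit are the roots of the cheapest arborescences, where each transition is weighted by the exponent of its probability~\cite{You}.

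Our results hold for a generalization due to Frank~\cite{Fra79}. A family $\mathcal F$ of nonempty subsets of $V\setminus\{r\}$ is \emph{intersecting} if, whenever two members intersect, their union and intersection are also members. An arc $xy$ \emph{covers} a set $S$ if $x\in S$ and $y\notin S$. A \emph{cover} of $\mathcal F$ is a set of arcs that covers every member.

If $\mathcal F$ consists of all nonempty subsets of $V\setminus\{r\}$, the minimal covers are the arborescences. If it consists of those containing a given vertex $s$, they are the paths from $s$ to $r$. For a third example, take a directed graph in which every vertex has $k$ arc-disjoint paths to $r$. The nonempty subsets of $V\setminus\{r\}$ with exactly $k$ outgoing arcs form an intersecting family, whose covers are the sets of new arcs that raise the number of paths to $k+1$~\cite{Fra99}.

In the \emph{parametric cover problem} we are given $\mathcal F$ and a set of allowed arcs that contains a cover. Each allowed arc has a weight, of either sign, that is an affine function of $\lambda\in\mathbb R^p$. The \emph{pieces} are the maximal full-dimensional regions on which the minimum weight of a cover is affine. The \emph{parametric arborescence problem} is defined in the same way.

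\subsection{Related work}

Nemesch et al.~\cite{Nem} survey parametric optimization. For undirected spanning trees in graphs with $m$ edges, the number of pieces is $O(mn^{1/3})$~\cite{Dey} and can be $\Omega(m\log n)$~\cite{Epp21}. For shortest paths it is $n^{O(\log n)}$ by a theorem of Gusfield~\cite{Gus}, and Carstensen~\cite{Car} proved a matching lower bound; see also~\cite{MulSha,GajRad}. Hrube\v s and Yehudayoff~\cite{HruYeh} study the same quantity for general polytopes, under the name of shadow complexity.

We know of no bound stated in the literature for arborescences. Two lines of work come close.
\begin{itemize}
\item Lov\'asz~\cite{Lov} gave a parallel algorithm that repeatedly grows balls around the components of a partial solution and contracts them. It performs $O(\log n)$ shortest path computations, one after another, as does the later distributed algorithm of Fischer and Oshman~\cite{FisOsh}. With operations of bounded fan-in this takes depth $O(\log^3 n)$. Applying Gusfield's bound once per round gives $n^{O(\log^2 n)}$ pieces. This is the best bound that we can extract from earlier work, and it leaves open whether arborescences are harder than paths.
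\item Gusfield's bound can be explained by the existence of $(\min,+)$ formulas of size $n^{O(\log n)}$ for shortest paths. For arborescences, Jerrum and Snir~\cite{JerSni} showed that even $(\min,+)$ circuits need exponential size. Fomin, Grigoriev and Koshevoy~\cite{FGK} found circuits of polynomial size that also use subtraction. These eliminate the vertices one at a time, so their depth is at least linear.
\end{itemize}

We retain Lov\'asz's ball growing, but spread the work of a single shortest path computation over all the rounds. For this purpose we limit the size of the balls in each round. Scheduling the growth of components by size, so that the rounds overlap, was used for undirected spanning trees by Chong, Han and Lam~\cite{CHL}. The additional difficulty in the directed case is that every round lowers some arc costs, which makes the distances computed earlier out of date.

\subsection{New results}

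\begin{description}
\item[Circuit depth.] For every intersecting family, the minimum weight of a cover is computed by a $(\min,\max,+,-)$ circuit of size $O(n^4\log n)$ and depth $O(\log^2 n)$. The same holds for arborescences (Theorem~\ref{thm:circuit}), for which this depth is optimal regardless of size (Corollary~\ref{cor:depth}).

\item[One parameter.] The parametric arborescence and cover problems have $n^{O(\log n)}$ pieces (Theorem~\ref{thm:upper}). A simple reduction from shortest paths shows that this is tight (Theorem~\ref{thm:lower}).

\item[Several parameters.] With $p$ parameters there are $n^{O(p\log n)}$ pieces. This is tight whenever $p\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$.

\item[Parallel algorithms.] A minimum-weight arborescence can be found in $\mathsf{NC}^2$, even when the weights are written in binary (Theorem~\ref{thm:nc}).
\end{description}

We do not determine the constants in these exponents. Nor does our method apply to perfect matchings, for which the corresponding question is raised in~\cite{HruYeh}.

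\section{Preliminaries: circuits and Minkowski formulas}

We write $t^+$ for $\max(t,0)$. All our upper bounds on parametric complexity will come from circuits of the following two kinds.

\begin{definition}
A \emph{circuit} has real variables and the constant $0$ as inputs, and two-input gates computing $\min$, $\max$, $+$ or $-$. In a \emph{wide circuit}, a gate may have any number of inputs, and computes either a signed sum of them or the $i$th smallest of them for a fixed~$i$.
\end{definition}

For polytopes $P$ and $Q$, write $P\oplus Q$ for their Minkowski sum and $P\Cup Q$ for the convex hull of their union. A \emph{Minkowski formula} is a binary expression tree in these operations whose leaves are single points. Its \emph{size} is its number of leaves. In the plane, the result of either operation has at most as many vertices as its two arguments together, which gives the following bound.

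\begin{lemma}[Eppstein~\cite{Epp15}; see also~\cite{HruYeh}]
\label{lem:formula}
A convex polygon given by a Minkowski formula of size $s$ has at most $s$ vertices.
\end{lemma}

For a polytope $P$, let $h_P(w)=\min_{x\in P}w\cdot x$. This function determines $P$, and it satisfies $h_{P\oplus Q}=h_P+h_Q$ and $h_{P\Cup Q}=\min(h_P,h_Q)$. The standard device of postponing all subtractions to the end lets us apply Lemma~\ref{lem:formula} to circuits.

\begin{lemma}
\label{lem:summand}
If $h_P$ has a circuit of depth $D$, then $P\oplus Q=R$ for two polytopes $Q$ and $R$ with Minkowski formulas of size at most $4^D$. Every linear image of $P$ in the plane has at most $4^D$ vertices, and $h_P$ has at most $4^D$ pieces on any line.
\end{lemma}

\begin{proof}
We express each value in the circuit as $f-g$, where $f$ and $g$ are $(\min,+)$ formulas in the inputs. An input $w_i$ is $w_i-0$. Sums and differences are handled by regrouping terms, and for the other gates we use
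\begin{align*}
\min(f_1-g_1,f_2-g_2)&=\min(f_1+g_2,f_2+g_1)-(g_1+g_2),\\
\max(f_1-g_1,f_2-g_2)&=(f_1+f_2)-\min(f_1+g_2,f_2+g_1).
\end{align*}
Each level multiplies the largest formula size by at most four. Reading $w_i$ as a unit vector, $0$ as the origin, $+$ as $\oplus$ and $\min$ as $\Cup$, we obtain $h_P=h_R-h_Q$.

Linear maps commute with both operations, and a Minkowski summand of a polygon has no more vertices than the polygon. Thus Lemma~\ref{lem:formula} bounds the planar images of $P$. The pieces of $h_P(\lambda a+b)$ correspond to distinct vertices of the image under $x\mapsto(a\cdot x,b\cdot x)$.
\end{proof}

For several parameters we use a hyperplane arrangement at each level, as in~\cite{Mul}.

\begin{lemma}
\label{lem:cells}
Let a wide circuit have depth $L$ and at most $N$ gates and inputs, and let its inputs be affine functions on $\mathbb R^p$. Then $\mathbb R^p$ can be divided into at most $N^{2pL}$ full-dimensional convex cells, on each of which the output is affine.
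\end{lemma}

\begin{proof}
Consider a cell on which all values of depth less than $i$ are affine. At most $\binom N2$ hyperplanes determine the sorted order of these values, and they divide the cell into at most $(\binom N2+1)^p\le N^{2p}$ smaller cells. On each of these, all values of depth $i$ are affine.
\end{proof}

\section{Doubling the size of traps}
\label{sec:traps}

Fix an intersecting family $\mathcal F$. In this section all arcs between vertices of $V$ are allowed, and they have nonnegative \emph{costs} $c$. We set $c(x,x)=0$ and write $\opt(c)$ for the minimum cost of a cover. We describe a way to lower the costs that reduces $\opt(c)$ by a known amount. Its implementation is left to Section~\ref{sec:circuit}.

\subsection{Traps and distances}

\begin{definition}
A \emph{trap} is a member of $\mathcal F$ that is not covered by any arc of cost zero. A \emph{core} is an inclusion-minimal trap.
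\end{definition}

If there are no traps then $\opt(c)=0$. An arc covering $S\cap S'$ covers $S$ or $S'$, so a nonempty intersection of two traps is a trap. Hence a trap contains every core that it meets, and distinct cores are disjoint.

\begin{lemma}
\label{lem:outdegree}
An inclusion-minimal cover has at most one arc leaving each vertex.
\end{lemma}

\begin{proof}
Suppose it contains distinct arcs $xy$ and $xy'$. By minimality there are members $S$ and $S'$ covered only by $xy$ and only by $xy'$, respectively. Both contain $x$, so $S\cup S'$ is a member. An arc covering $S\cup S'$ covers $S$ or $S'$, so by symmetry we may assume that $xy$ covers $S\cup S'$. But then $xy$ covers $S'$.
\end{proof}

We encode the family by additional steps that a walk may take for free.

\begin{definition}
A pair $(x,z)$ is a \emph{$u$-link} if every member containing $u$ and $x$ also contains~$z$. A \emph{$u$-walk} is a walk in which each step is either an arc or a $u$-link. Its cost is the total cost of its arcs. Let $d_u(x,z)$ be the minimum cost of a $u$-walk from $x$ to $z$, and put
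\[
d(u,z)=d_u(u,z),\qquad Z(u)=\{z: d(u,z)=0\}.
\]
\end{definition}

For arborescences, $d(u,z)$ is the ordinary distance from $u$ to the set $\{z,r\}$. In all cases the minimum is attained by a \emph{simple} walk, one with no repeated vertex.

\begin{lemma}
\label{lem:closed}
A set $X\ne V$ containing $u$ is a member if and only if no $u$-link leaves it.
\end{lemma}

\begin{proof}
By definition, no $u$-link leaves a member containing $u$. Conversely, suppose that no $u$-link leaves $X$, and let $x\in X$. Some member contains $u$ and $x$, since otherwise $x$ would have a $u$-link to every vertex. The intersection of all such members is a member. It consists of the vertices to which $x$ has a $u$-link, so it lies in $X$. Thus $X$ is a union of members containing $u$, and is itself a member.
\end{proof}

\begin{lemma}
\label{lem:dist}
A set $J$ of arcs covers all members containing $u$ and $x$ but not $z$ if and only if some $u$-walk from $x$ to $z$ has all its arcs in $J$. Moreover:
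\begin{enumerate}
\item[(a)] $d_u(x,z)\le d(x,z)$;
\item[(b)] $d(x,z)\le d(x,y)+d(y,z)$;
\item[(c)] every trap containing $u$ contains $Z(u)$;
\item[(d)] for $t>0$, the set $\{z:d(u,z)<t\}$ is either $V$ or a trap, and so is $Z(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $u$-walk from $x$ to $z$ must leave each of these members, and can do so only by an arc. Conversely, let $X$ be the set reachable from $x$ by $u$-links and arcs of $J$. It contains $u$, because $(x,u)$ is a $u$-link. If $z\notin X$, then by Lemma~\ref{lem:closed} $X$ is one of these members, and $J$ does not cover it.

It follows that $d_u(x,z)$ is the minimum cost of such a set $J$. This gives (a), since the members to be covered on the left are among those to be covered on the right. It gives (b), since a member containing $x$ but not $z$ either contains $x$ but not $y$, or contains $y$ but not $z$. A $u$-walk of cost zero cannot leave a trap containing $u$, which is (c). No $u$-link or arc of cost zero leaves the sets in (d), so (d) follows from Lemma~\ref{lem:closed}.
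\end{proof}

\subsection{Balls and their leaders}

For the rest of this section, suppose that every trap has at least $k$ vertices, where $1\le k<n$, and let $K=\min(2k,n)$.

\begin{definition}
Let $\rho(u)$ be the $K$th smallest of the $n$ numbers $d(u,z)$, and let
\[
B(u)=\{z:d(u,z)<\rho(u)\}.
\]
A vertex $u$ is \emph{active} if $\rho(u)>0$, or equivalently if $|Z(u)|<K$. In each core with fewer than $K$ vertices, choose one vertex arbitrarily as its \emph{leader}.
\end{definition}

If $u$ is active, then $B(u)$ contains $u$ and has fewer than $K$ vertices, so it is a trap by Lemma~\ref{lem:dist}(d). There is no room in it for two disjoint cores. It therefore contains exactly one core, whose leader we denote by $\leader(u)$.

\begin{lemma}
\label{lem:balls}
Let $u$ be active and let $s=\leader(u)$. Then every $x\in B(u)$ is active and has $d(x,s)=0$ and $\leader(x)=s$. In addition,
\[
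\rho(u)\le\rho(s)\le\rho(u)+d(s,u).
\]
Every leader is active and is its own leader, and the balls of distinct leaders are disjoint.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dist}(c,d), $Z(x)$ is a trap inside $B(u)$. So $x$ is active, and $Z(x)$ contains the unique core in $B(u)$. This gives $d(x,s)=0$, and also $\leader(x)=s$ because $Z(x)\subseteq B(x)$. In particular $d(u,s)=0$, so for every $z$ we have
\[
d(u,z)\le d(s,z)\le d(s,u)+d(u,z).
\]
Taking $K$th smallest values gives the stated inequalities.

If $s$ is the leader of a core $C$, then $Z(s)\subseteq C$, so $s$ is active. The trap $B(s)$ meets $C$ and hence contains it, so $\leader(s)=s$. All vertices of $B(s)$ have leader $s$, which proves disjointness.
\end{proof}

\subsection{Lowering the costs}

We now give each leader a discounted way out of its ball. For a leader $s$ and any vertex $z$, define
\[
e(s,z)=\min_{x\in B(s)}\bigl(d(s,x)+c(x,z)\bigr),\qquad
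c'(s,z)=\bigl(e(s,z)-\rho(s)\bigr)^+.
\]
For every other vertex $x$, let $c'(x,z)=c(x,z)$. It will be important that only the arcs leaving leaders change. We write $d'$ and $d'_u$ for distances under $c'$.

\begin{lemma}
\label{lem:discount}
We have $c'\le c$, and for every leader $s$:
\begin{enumerate}
\item[(a)] $d(s,z)\le c'(s,z)+\rho(s)$ for every $z$;
\item[(b)] $c'(s,z)=0$ for every $z\in B(s)$;
\item[(c)] if an $s$-walk $W$ starts at $s$ and stays in $B(s)$ until its last vertex $y\notin B(s)$, then $c'(s,y)\le c(W)-\rho(s)$;
\item[(d)] $d'(s,z)\le(d(s,z)-\rho(s))^+$ for every $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $d(s,z)\le e(s,z)\le c(s,z)$ we get $c'\le c$ and (a). For (b), take $x=z$ in the definition of $e$. In (c), the last step of $W$ leaves a member containing $s$, so it is an arc. Hence $c(W)\ge e(s,y)\ge d(s,y)\ge\rho(s)$, and (c) follows. Part (d) follows from (b) when $z\in B(s)$. Otherwise take a cheapest $s$-walk from $s$ to $z$, and use (c) to replace the part up to its first vertex outside $B(s)$ by one arc.
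\end{proof}

\begin{theorem}
\label{thm:phase}
Every trap for $c'$ has at least $K$ vertices, and
\[
\opt(c)=\opt(c')+g,\qquad\text{where } g=\sum_{\text{leaders } s}\rho(s).
\]
\end{theorem}

\begin{proof}
A trap $S$ for $c'$ is also a trap for $c$, so it contains a core for $c$. If that core has fewer than $K$ vertices, it has a leader $s$. By Lemma~\ref{lem:discount}(d), at least $K$ vertices $z$ have $d'(s,z)=0$, and by Lemma~\ref{lem:dist}(c) they all lie in $S$.

To prove $\opt(c)\le\opt(c')+g$, take an inclusion-minimal optimal cover for $c'$. By Lemma~\ref{lem:outdegree} it has at most one arc $sz$ leaving each leader $s$. Replace this arc by the arcs of an $s$-walk from $s$ to $z$ of $c$-cost $d(s,z)$. By Lemma~\ref{lem:dist} the result is still a cover, and by Lemma~\ref{lem:discount}(a) its $c$-cost is at most $\opt(c')+g$.

For the opposite inequality, let $J$ be an optimal cover for $c$. For each leader $s$, Lemma~\ref{lem:dist} gives a simple $s$-walk from $s$ to $r$ with its arcs in $J$. Since $r\notin B(s)$, this walk has a first vertex $y_s$ outside $B(s)$. Let $W_s$ be the part from $s$ to $y_s$. The arcs of $W_s$ have their tails in $B(s)$, so no two of these walks share an arc. Form $J'$ by replacing the arcs of each $W_s$ with the arc $sy_s$, and then adding all arcs of $c'$-cost zero. By Lemma~\ref{lem:discount}(c), $c'(J')\le c(J)-g$.

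Suppose that $J'$ fails to cover a member $S$. Then $S$ is a trap for $c'$, hence for $c$, and it was covered by an arc $xy$ of some $W_s$. We have $d(x,s)=0$ by Lemma~\ref{lem:balls}, so $s\in S$. Lemma~\ref{lem:discount}(b) then gives $B(s)\subseteq S$. As $y\notin S$, we must have $y=y_s$, and so $sy_s$ covers $S$. This contradiction shows that $J'$ is a cover.
\end{proof}

\section{A shallow circuit}
\label{sec:circuit}

Apply Theorem~\ref{thm:phase} in \emph{phases} $j=0,1,\dots,\lceil\log_2n\rceil-1$, with $k=2^j$ in phase $j$. The hypothesis is trivial in phase $0$, and each phase establishes it for the next. In the last phase $K=n$, so afterwards there are no traps. The original optimum is therefore the sum of the numbers $g$ from all phases.

We will compute these numbers by a wide circuit with constant depth per phase. The circuit cannot afford to recompute distances in each phase, and it has no means of choosing leaders. The leaders and the modified costs appear only in its analysis. Below, the notation of Section~\ref{sec:traps} refers to phase $j$, and primes refer to phase $j+1$.

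\subsection{Masses and distance tables}

The cost of a walk is affected by a phase only if the walk passes through one of the leaders of that phase. We use masses to record how recently this may have happened.

\begin{definition}
In phase $j$, the \emph{mass} of a vertex is $4^{i+1}$ if $i$ is the last phase before $j$ in which it was a leader, and is $1$ if there is no such phase. The mass of a walk is the sum, over its steps, of the mass of the vertex at which the step begins.
\end{definition}

Every vertex has mass at most $4^j$. Heavy vertices are rare, in the following sense.

\begin{lemma}
\label{lem:mass}
Let $Y\subseteq X\subseteq V$ with $|X|<K$. Suppose that, whenever a vertex of $Y$ was the leader of a core in an earlier phase, that core lies in $X$. Then the total mass of $Y$ is less than $8\cdot4^j$.
\end{lemma}

\begin{proof}
The cores of phase $i$ are disjoint and have at least $2^i$ vertices, so $Y$ contains at most $|X|/2^i$ leaders of that phase. Since $|X|<2^{j+1}$, the total mass is at most
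\[
|X|+\sum_{i<j}4^{i+1}\frac{|X|}{2^i}\le 4\cdot2^j\,|X|<8\cdot4^j.
\]
\end{proof}

The circuit passes one $n\times n$ matrix $T_u$ for each vertex $u$ from phase to phase.

\begin{definition}
Matrices $T_u$ $(u\in V)$ are \emph{accurate to mass $H$} if, for all $u$, $x$ and $z$,
\begin{enumerate}
\item[(i)] $T_u(x,z)\ge d_u(x,z)$, and
\item[(ii)] $T_u(x,z)\le c(W)$ for every $u$-walk $W$ from $x$ to $z$ of mass at most $H$.
\end{enumerate}
\end{definition}

Our invariant is that phase $j$ begins with matrices accurate to mass $4^j$. For phase $0$, let $T_u(x,z)$ be $0$ if $(x,z)$ is a $u$-link and $c(x,z)$ otherwise. This satisfies the invariant, because a walk of mass at most one has at most one step.

\subsection{Recovering the balls}

The circuit begins a phase by squaring each $T_u$ five times in the $(\min,+)$ matrix product. Call the result $T_u^*$, and put $A(u,z)=T^*_u(u,z)$.

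\begin{lemma}
\label{lem:square}
The matrices $T_u^*$ are accurate to mass $16\cdot4^j$. In particular $A\ge d$ and $A(u,u)=0$.
\end{lemma}

\begin{proof}
Condition (i) is preserved because $u$-walks can be concatenated. For (ii), split a walk of mass at most $16\cdot4^j$ greedily into maximal subwalks of mass at most $4^j$. This is possible because no single step is heavier than $4^j$. Any two consecutive subwalks have total mass greater than $4^j$, so there are fewer than $32$ of them. Each is accounted for by $T_u$. The empty walk shows that $T_u$ has zero diagonal, so its $32$nd power accounts for the whole walk.
\end{proof}

The matrix $A$ may overestimate many distances, but it is correct where we need it.

\begin{lemma}
\label{lem:exact}
For every vertex $u$:
\begin{enumerate}
\item[(a)] $A(u,z)\le d(u,x)+c(x,z)$ for all $x\in B(u)$ and $z\in V$; in particular, $A(u,x)=d(u,x)$ for $x\in B(u)$;
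\item[(b)] the $K$th smallest of the numbers $A(u,z)$ is $\rho(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ let $X_t=\{z:A(u,z)\le t\}$. We claim that if $|X_t|<K$, then the vertices of any simple $u$-walk $u=v_0,v_1,\dots,v_l$ of cost at most $t$ have total mass less than $8\cdot4^j$.

We use induction on $l$. The vertices before $v_l$, if any, have total mass less than $8\cdot4^j$, so $Y=\{v_0,\dots,v_l\}$ has mass less than $9\cdot4^j$. Take any prefix of the walk, and optionally extend it by one arc of cost zero. The result has cost at most $t$ and mass less than $9\cdot4^j$, so by Lemma~\ref{lem:square} it ends in $X_t$. A former leader has an arc of cost zero to every other vertex of its former core, by Lemma~\ref{lem:discount}(b) and because costs never increase. Hence $X_t$ contains $Y$ and all cores formerly led by vertices of $Y$. Lemma~\ref{lem:mass} now proves the claim.

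For (a), let $t=d(u,x)<\rho(u)$. Since $A\ge d$, we have $X_t\subseteq B(u)$ and so $|X_t|<K$. By the claim, a cheapest simple $u$-walk from $u$ to $x$, followed by the arc $xz$ if $z\ne x$, has mass less than $8\cdot4^j$. Now apply Lemma~\ref{lem:square}.

For (b), the inequality $A\ge d$ leaves only $|X_{\rho(u)}|\ge K$ to be proved. If this failed, the claim and Lemma~\ref{lem:square} would put every $z$ with $d(u,z)\le\rho(u)$ in $X_{\rho(u)}$. There are at least $K$ such vertices, a contradiction.
\end{proof}

The circuit can thus obtain each $\rho(u)$ with one gate. It then computes
\[
b(u,z)=\bigl(\rho(u)-A(u,z)\bigr)^+.
\]
By Lemmas~\ref{lem:square} and~\ref{lem:exact}, this equals $\rho(u)-d(u,z)$ for $z\in B(u)$, and is zero otherwise.

\subsection{Doing without leaders}

It remains to compute $g$ and the matrices for the next phase. Fix an ordering of $V$, and let
\[
\mu(u,v)=\max_z\min\bigl(b(u,z),b(v,z)\bigr).
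\]

\begin{lemma}
\label{lem:gain}
With an empty maximum taken to be zero,
\[
g=\sum_{v\in V}\Bigl(\rho(v)-\max_{u<v}\mu(u,v)\Bigr).
\]
\end{lemma}

\begin{proof}
If $\mu(u,v)>0$ then $B(u)$ meets $B(v)$, so by Lemma~\ref{lem:balls} the vertices $u$ and $v$ are active and have the same leader. Conversely, if they have the same leader $s$, then $\mu(u,v)=\min(\rho(u),\rho(v))$, with the maximum attained at $z=s$.

An inactive vertex therefore contributes zero to the sum. Scanning the vertices with leader $s$ in order, each contributes the amount by which it raises the running maximum of $\rho$, starting from zero. Their contributions add up to the largest value of $\rho$ among them, which is $\rho(s)$ by Lemma~\ref{lem:balls}.
\end{proof}

To update the matrices we give every vertex a discount, defined so that leaders receive the right amount and no vertex receives too much:
\begin{align*}
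\delta(x)&=\min_{v}\bigl(A(x,v)+b(v,x)\bigr),\\
T'_u(x,z)&=\min\Bigl(T^*_u(x,z),\ \bigl(A(x,z)-\delta(x)\bigr)^+\Bigr).
\end{align*}

\begin{lemma}
\label{lem:delta}
If $s$ is a leader, then $\delta(s)=\rho(s)$. If $\delta(x)>0$, then $x$ is active and $\delta(x)\le\rho(s)-d(s,x)$ for $s=\leader(x)$.
\end{lemma}

\begin{proof}
The term $v=x$ shows that $0\le\delta(x)\le\rho(x)$ for every $x$. Let $s$ be a leader. A term of $\delta(s)$ with $v\notin B(s)$ is at least $d(s,v)\ge\rho(s)$. For $v\in B(s)$ we have $d(v,s)=0$, so the term is $d(s,v)+\rho(v)$, which is at least $\rho(s)$ by Lemma~\ref{lem:balls}.

If $\delta(x)>0$ then $\rho(x)>0$, so $x$ has a leader $s\in B(x)$, and $A(x,s)=d(x,s)=0$. The term $v=s$ gives $\delta(x)\le b(s,x)$. As $b(s,x)$ is then positive, it equals $\rho(s)-d(s,x)$.
\end{proof}

\begin{lemma}
\label{lem:invariant}
For the costs and masses of phase $j+1$, the matrices $T'_u$ are accurate to mass $4^{j+1}$.
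\end{lemma}

\begin{proof}
For (i), we have $T^*_u\ge d_u\ge d'_u$. By Lemma~\ref{lem:dist}(a), it remains to show that $d'(x,z)\le(A(x,z)-\delta(x))^+$. If $\delta(x)=0$ this follows from $d'\le d\le A$. Otherwise let $s=\leader(x)$, so that $d'(x,s)=0$. The triangle inequality and Lemmas~\ref{lem:discount}(d) and~\ref{lem:delta} give
\[
d'(x,z)\le d'(s,z)\le\bigl(d(s,x)+d(x,z)-\rho(s)\bigr)^+\le\bigl(A(x,z)-\delta(x)\bigr)^+.
\]

For (ii), let $W$ be a $u$-walk whose new mass is at most $4^{j+1}$. If none of its steps begins at a leader of phase $j$, then its cost and mass are unchanged, and Lemma~\ref{lem:square} applies. Otherwise, since such a leader $s$ has new mass $4^{j+1}$, the walk is a single step from $s$ to some $z$. If this step is a $u$-link, then $T^*_u(s,z)=0$. If it is an arc, then $A(s,z)\le e(s,z)$ by Lemma~\ref{lem:exact}(a) and $\delta(s)=\rho(s)$, so $T'_u(s,z)\le c'(s,z)$.
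\end{proof}

\subsection{The complete circuit}

\begin{theorem}
\label{thm:circuit}
Let the arcs of the complete directed graph on $V$ have arbitrary real weights. For every intersecting family, the minimum weight of a cover is computed by a wide circuit of size $O(n^4\log n)$ and depth $O(\log n)$, and by a circuit of size $O(n^4\log n)$ and depth $O(\log^2n)$. The same is true of the minimum weight of an arborescence.
\end{theorem}

\begin{proof}
We first convert the weights $w$ to nonnegative costs. An optimal cover includes every arc of negative weight, so its weight is $\opt(w^+)+\sum_{xz}\min(w(x,z),0)$.

For arborescences, let $\mathcal F$ consist of all nonempty subsets of $V\setminus\{r\}$. For $x\ne r$ put $m(x)=\min_{z\ne x}w(x,z)$, and give each arc $xz$ the cost $c(x,z)=w(x,z)-m(x)$. Give cost zero to the arcs leaving $r$. Every arborescence is a cover and every cover contains an arborescence, so the minimum weight is $\opt(c)+\sum_{x\ne r}m(x)$.

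Each phase then computes $T^*$, $\rho$, $b$, $\mu$, $g$, $\delta$ and $T'$ by the formulas above. This takes constant depth and $O(n^4)$ gates and wires in a wide circuit. Lemma~\ref{lem:invariant} maintains the invariant, Lemma~\ref{lem:gain} shows that each $g$ is correct, and by Theorem~\ref{thm:phase} their sum is the optimal cost.

To obtain two-input gates, replace each signed sum, minimum and maximum by a balanced binary tree. The only other gates are the $n$ gates per phase that compute $\rho$. Replace each by a sorting network of size $O(n\log n)$ and depth $O(\log n)$~\cite{AKS}.
\end{proof}

\section{Parametric and parallel complexity}

\subsection{Upper bounds}

\begin{theorem}
\label{thm:upper}
On $n$ vertices, the parametric arborescence problem and the parametric cover problem have $n^{O(\log n)}$ pieces for one parameter, and $n^{O(p\log n)}$ pieces for $p$ parameters. The implied constants are absolute.
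\end{theorem}

\begin{proof}
Choose a bounded open set of parameter values that meets the interior of every piece, and add all missing arcs with a constant weight so large that the optimal value on this set is unchanged. This does not decrease the number of pieces, so we may assume that the graph is complete.

The optimal value is $h_P$, where $P$ is the convex hull of the incidence vectors of the arborescences or covers. For one parameter, Theorem~\ref{thm:circuit} and Lemma~\ref{lem:summand} give $4^{O(\log^2n)}=n^{O(\log n)}$ pieces. For $p$ parameters, apply Lemma~\ref{lem:cells} to the wide circuit.
\end{proof}

\begin{corollary}
All pieces of a one-parameter arborescence problem can be listed in time $n^{O(\log n)}$. A quasiconcave function of two total costs can be minimized over arborescences within the same bound on time and function evaluations.
\end{corollary}

\begin{proof}
The method of Eisner and Severance~\cite{EisSev} lists $N$ pieces, with a solution for each, by solving $O(N)$ problems with fixed weights. For two cost vectors $a$ and $b$, apply it to the weights $\lambda a+b$ and $-\lambda a-b$. This finds all vertices of the convex hull of the pairs of totals, and a quasiconcave function attains its minimum over a polygon at a vertex.
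\end{proof}

\subsection{Lower bounds}

We use the following result of Carstensen~\cite{Car}; proofs also appear in~\cite{MulSha,GajRad}. There are $n$-vertex directed acyclic graphs, with two terminals $s$ and $t$ and weights affine in one parameter, in which the distance from $s$ to $t$ has $n^{\Omega(\log n)}$ pieces.

\begin{theorem}
\label{thm:lower}
The parametric arborescence problem can have $n^{\Omega(\log n)}$ pieces for one parameter. For every fixed $\varepsilon>0$ and every $p\le n^{1-\varepsilon}$, it can have $n^{\Omega(p\log n)}$ pieces for $p$ parameters.
\end{theorem}

\begin{proof}
Take one of these acyclic graphs, and a bounded open interval $I$ containing all breakpoints of the distance. Let $\pi$ number the vertices in topological order, and add $M(\pi(z)-\pi(x))$ to the weight of each arc $xz$. For a large constant $M$ this makes all weights nonnegative on $I$, and it changes all paths from $s$ to $t$ equally. Delete the arcs entering $s$, add an arc of weight zero to $s$ from every nonterminal vertex, and let $t$ be the root.

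Every arborescence contains a simple path from $s$ to $t$, which cannot use the new arcs. Every such path extends to an arborescence by new arcs alone. So on $I$ the minimum weight of an arborescence equals the distance from $s$ to $t$.

For $p$ parameters, take $p$ copies of this construction with $\lfloor n/p\rfloor$ vertices each, identify their roots, and give each copy its own parameter. The optimal value is a sum of functions of distinct variables, so their numbers of pieces multiply.
\end{proof}

\begin{corollary}
\label{cor:depth}
The least depth of a circuit for the minimum weight of an arborescence in the complete directed graph is $\Theta(\log^2n)$. The least size of a Minkowski formula for a polytope that has the arborescence polytope as a summand is $n^{\Theta(\log n)}$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:circuit} and Lemma~\ref{lem:summand}. For the lower bounds, complete the graph of Theorem~\ref{thm:lower} with heavy arcs, as in the proof of Theorem~\ref{thm:upper}. This gives a planar image of the arborescence polytope with $n^{\Omega(\log n)}$ vertices. Now apply Lemmas~\ref{lem:summand} and~\ref{lem:formula}, respectively.
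\end{proof}

\subsection{Parallel algorithm}

\begin{theorem}
\label{thm:nc}
A minimum-weight arborescence in a directed graph with integer weights written in binary can be found in $\mathsf{NC}^2$. So can a minimum-weight cover of an intersecting family, given the table of $u$-links for every vertex $u$.
\end{theorem}

\begin{proof}
Give each missing arc a weight greater than twice the sum of the absolute values of the given weights. An optimal solution will use such an arc only if the original instance is infeasible. Number the $m$ arcs of the resulting complete graph from $0$ to $m-1$, and replace the weight $w_i$ of arc $i$ by $2^mw_i+2^i$. An optimal solution for the new weights is optimal for the old ones, and the binary digits of its new weight modulo $2^m$ list its arcs. It therefore suffices to evaluate the wide circuit of Theorem~\ref{thm:circuit}.

The entries of the matrices $T_u$ stay between zero and the largest initial cost, so all numbers in the circuit have polynomially many bits. The family is used only to initialize these matrices. Iterated addition and sorting of binary integers have uniform Boolean circuits of polynomial size and logarithmic depth~\cite{CSV}. Substituting them for the $O(\log n)$ levels of wide gates proves the theorem.
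\end{proof}

\section{Conclusions}

Arborescences and covers of intersecting families have the same worst-case parametric complexity as shortest paths, up to the constant in the exponent, and need the same circuit depth up to a constant factor. It would be interesting to know whether the constants in the exponents agree, and whether the same bounds hold when the rooted connectivity is to be raised by more than one.

{\raggedright
}

\end{document}
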